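\documentclass[pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Slow love is decided beyond the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falling in love has been modeled as a second-order phase transition, in which feelings grow as the square root of time and a large enough initial liking excludes hate. Both predictions were obtained for a brain without noise and with instantaneous relaxation. We remove these assumptions. We prove that the square-root law survives at long times, and we determine the log-odds of love against hate for all values of speed, noise and bias: up to absolute constants everywhere, and with exact asymptotics for slow and for fast transitions, uniformly in the bias. For slow transitions the standard error-function law of state selection fails. The log-odds then grow only as the fourth root of the logarithm of the duration at weak bias, and as the power $4/3$ of the bias at strong bias.
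\end{abstract}
\maketitle

\section{Introduction}

Low-dimensional dynamical models of romantic feelings have a long history, both in deterministic \cite{Strogatz,Rinaldi} and in stochastic \cite{Cherif} form. Solnyshkov and Malpuech \cite{SM} connected this subject with the idea that the brain works near a critical point \cite{Chialvo}. They took the intensity of feelings as a Landau order parameter and made two quantitative predictions. Without bias (love at first sight), feelings grow as $\sqrt t$. With bias (love from liking), the transition is rounded, and above a critical bias $h_c$ the minimum representing hate does not exist. In their treatment the feelings sit at the minimum of the potential at every instant. It therefore cannot say how likely hate is when this second minimum does exist, which is the case for the diary they analyzed.

This is an instance of a general problem: which state does a noisy, biased system select when it crosses a continuous transition at a finite speed \cite{Kibble,Zurek}? The standard answer is the error-function formula of Kondepudi and Nelson \cite{KN}, which comes from the linearized equation and is used, for example, in models of cell decisions \cite{Nene}. It is also known that a bias can restore adiabatic evolution \cite{Erneux,Rams}. For spatially extended systems, Liu, Yang and Baggioli \cite{Liu} recently obtained a large-deviation scaling estimate for the probability of a disfavored domain.

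When the transition is slow, however, the system jumps between the two minima until the barrier becomes too high. This freeze-out picture is familiar from the theory of slow cooling \cite{Huse}, and thermally activated errors in swept bistable devices were considered by Likharev \cite{Likharev}. For the present potential, Jansons and Lythe \cite{JL} used Kramers rates to find the time of the last jump at zero bias, and Nicolis and Nicolis \cite{NN} gave an asymptotic description of how a ramp divides the probability between the two sides of the barrier (see Ref.~\cite{Talkner} for the reduction to rate equations). These are formal approximations. The rigorous theory of the symmetric transition, due to Berglund and Gentz \cite{BG}, concerns the opposite regime of weak noise. To our knowledge, no estimate of the selection probability has been proved that holds uniformly in speed, noise and bias.

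In this work, we obtain such an estimate. We first show that both growth curves of Ref.~\cite{SM} are followed at long times by almost every trajectory, so that the final outcome is well defined. We then show that a single parameter decides which law governs the odds, and we find the odds explicitly when this parameter is small or large. The proofs start from the nonlinear Langevin equation and assume neither linearization nor a two-state reduction.

\section{Second-order phase transitions at finite speed}

We use the potential of Ref.~\cite{SM}, $F=F_0+h\alpha+A\alpha^2+B\alpha^4$, with $B>0$ and $A=-t'/\tau$, where $t'$ is the physical time. Love is $\alpha>0$, hate is $\alpha<0$, and an initial liking is $h<0$. We give the brain a relaxation time $\tau_0$ and a noise level $\Theta$:
\begin{equation}
\tau_0\,d\alpha=-\frac{\partial F}{\partial\alpha}\,dt'+\sqrt{2\Theta\tau_0}\,dW,
\end{equation}
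where $W$ is a Wiener process. Measuring $\alpha$ in units of $(\Theta/4B)^{1/4}$ and time in units of $\tau_0/(2\sqrt{B\Theta})$, we obtain
\begin{equation}
dX=-U'(X)\,dt+\sqrt2\,dW,\qquad U(x)=\frac{x^4}{4}-\frac{ax^2}{2}-Hx,\qquad a=\gamma t .
\label{sde}
\end{equation}
Two parameters remain, the speed and the bias:
\begin{equation}
\gamma=\frac{\tau_0}{2B\Theta\tau}>0,\qquad H=-\frac{h}{(4B\Theta^3)^{1/4}}\ge0 .
\end{equation}

The evolution starts deep in the subcritical phase. Two solutions driven by the same noise from time $t_0$ satisfy $|X_t-\tilde X_t|\le|X_{t_0}-\tilde X_{t_0}|\,e^{\gamma(t^2-t_0^2)/2}$. Moreover, $v=\E X^2$ stays bounded for $t\le0$, since It\^o's formula gives $\dot v\le-2v^2+2H\sqrt v+2$. Hence all solutions whose initial data have bounded second moments converge in mean square to the same process as $t_0\to-\infty$. This process is our $X$.

Let $x_+$ be the largest root of $U'$. A second minimum appears at $a_c=3(H/2)^{2/3}$; the condition $|h|>h_c$ of Ref.~\cite{SM} says that the ramp stops before $a_c$. For $a>a_c$ the roots are $x_-<x_0\le0<x_+$. We denote the barriers by $\Delta_\pm=U(x_0)-U(x_\pm)$ and the difference in depth between the wells by $\Lambda=\Delta_+-\Delta_-$. Since $\partial_aU=-x^2/2$ and $x_\pm^2=a+H/x_\pm$,
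\begin{equation}
\partial_a\Delta_\pm=\frac{x_\pm^2-x_0^2}{2}>0,\qquad
\partial_a\Lambda=\frac H2\left(\frac1{x_+}+\frac1{|x_-|}\right)\ge0 .
\label{der}
\end{equation}
We set $\Delta_-=0$ for $a\le a_c$. Throughout, $c$ and $C$ are positive constants that may change from line to line, $\asymp$ means equality up to such factors, and $\sim$ means that the ratio tends to one.

\section{Love at first sight}

We begin with the growth of feelings. Love at first sight is the case $H=0$, but the argument works for any bias. For weak noise and finite times, the concentration of paths near the branches was proved in Ref.~\cite{BG}. The following long-time statement needs no small parameter.

\begin{theorem}\label{growth}
For every $\gamma>0$ and $H\ge0$, with probability one there is a sign such that, as $t\to\infty$,
\begin{equation}
X_t=\pm\sqrt{\gamma t}+\frac{H}{2\gamma t}+\xi_t+o(1/t),\qquad
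\xi_t=\sqrt2\int_0^te^{-\gamma(t^2-s^2)}dW_s .
\label{law}
\end{equation}
The Gaussian term satisfies $\limsup|\xi_t|\sqrt{\gamma t/\ln t}=\sqrt2$.
\end{theorem}

\begin{proof}
The process $e^{\gamma t^2}\xi_t$ is a Brownian motion run with the clock $2\int_0^te^{2\gamma s^2}ds\sim e^{2\gamma t^2}/(2\gamma t)$. The last claim is therefore the law of the iterated logarithm. In particular $\xi_t=O(\varepsilon_t)$, where $\varepsilon_t=\sqrt{\ln t/t}$.

It\^o's formula gives $d(X^2)=(2aX^2-2X^4+2HX+2)dt+2\sqrt2X\,dW$. Suppose that $|X|\le2$ from some time on. Then the drift is eventually at least $2-H^2/[2(a-4)]\ge1$ and the martingale term is $o(t)$, so $X^2\to\infty$, a contradiction. Thus $Y=X-\xi$ satisfies $|Y|\ge1$ at arbitrarily late times.

Because $d\xi=-2a\xi\,dt+\sqrt2\,dW$, the process $Y$ is differentiable, with
\begin{equation}
\dot Y=aX-X^3+H+2a\xi=aY-Y^3+O\big[(a+Y^2)\varepsilon_t\big].
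\label{Y}
\end{equation}
Assume that $Y\ge1$ at a late enough time; the case $Y\le-1$ is treated in the same way. We have $\dot Y\ge a/2$ whenever $1\le Y\le\sqrt a/2$, so $Y$ eventually exceeds $\sqrt a/2$ and stays above it. From then on $Y(Y+\sqrt a)\ge(a+Y^2)/2$, and $Z=Y-\sqrt a$ obeys
\[
\frac{d|Z|}{dt}\le-(a+Y^2)\left(\frac{|Z|}{2}-C\varepsilon_t\right).
\]
Hence $Z=O(\varepsilon_t)$. Inserting $X=\sqrt a+Z+\xi$ into the exact form of Eq.~\eqref{Y} and using $\sqrt a\,\varepsilon_t^2\to0$, we get $\dot Z=-2aZ+H+o(1)$. Therefore $Z=[H+o(1)]/(2a)$.
\end{proof}

The first two terms of Eq.~\eqref{law} are the expansion of the static minima $x_\pm$, so the curves of Ref.~\cite{SM} are asymptotically exact whatever the speed and the noise. What the static theory leaves undetermined is the sign. Let $P$ be the probability of the minus sign, and let
\begin{equation}
R=\ln\frac{1-P}{P}
\end{equation}
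be the log-odds of love. At first sight $P=1/2$ by symmetry. Solutions with the same noise and ordered biases remain ordered, so $R$ is nonnegative and nondecreasing in $H$.

\section{Love from liking}

There are two natural candidates for $R$. The first is the Kondepudi--Nelson formula \cite{KN}. With $\Phi$ the standard normal distribution function, it reads
\begin{equation}
R_f=\ln\frac{\Phi(\pi^{1/4}\eta)}{\Phi(-\pi^{1/4}\eta)},\qquad \eta=H\gamma^{-1/4}.
\label{Rf}
\end{equation}

The second follows the freeze-out picture \cite{Huse,JL,NN}. Escape from hate should stop when its rate, roughly $e^{-\Delta_-}$, falls below the speed $\gamma$. We therefore define $a_*\ge a_c$ and $R_s$ by
\begin{equation}
L=\max\{0,\ln(1/\gamma)\},\qquad \Delta_-(a_*)=L,\qquad R_s=\Lambda(a_*).
\end{equation}
This can be made explicit. Put $z=x_+$ and $u=x_0-x_-$, both at $a=a_*$. The roots of $U'$ add up to zero, so $x_0=-(z-u)/2$ and $x_-=-(z+u)/2$. Their product is $H$, and integrating $U'$ between them gives $\Delta_-$ and $\Lambda$. The result is
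\begin{equation}
R_s=\frac{(3z+u)^3(z-u)}{64},\qquad zu^3=4L,\qquad z(z^2-u^2)=4H,\qquad 0\le u\le z,
\label{Rs}
\end{equation}
with $a_*=(3z^2+u^2)/4$. In terms of $r=u/z\in[0,1]$ we have $R_s=Hz(3+r)^3/[16(1+r)]$ and $z^4-4L=4Hz(1+r+r^2)/(1+r)$. Consequently
\begin{equation}
\tfrac{27}{16}Hz\le R_s\le2Hz,\qquad z^4\asymp L+H^{4/3}.
\label{size}
\end{equation}

Our main result is that the choice between the two candidates is made by the parameter
\begin{equation}
\Gamma=\frac{\gamma}{1+H^{4/3}} .
\end{equation}
It combines the crossover $\gamma\asymp1$ of the unbiased noisy problem \cite{JL} with the crossover $\gamma\asymp H^{4/3}$ of the biased noiseless problem \cite{Erneux}.

\begin{theorem}\label{main}
The following statements hold uniformly in $\gamma>0$ and $H\ge0$.

(a) Slow transitions. As $\Gamma\to0$, $(1+R)/(1+R_s)\to1$. Moreover, for every fixed $b$, as $\gamma\to0$ with $H\le bL^{3/4}$,
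\begin{equation}
R=R_s+O\big[(L^{-1/2}+HL^{-3/4})\ln L\big].
\label{fine}
\end{equation}

(b) Fast transitions. As $\Gamma\to\infty$, $(1+R)/(1+R_f)=1+O(\Gamma^{-1}\ln^3\Gamma)$.

(c) All transitions. With absolute constants,
\begin{equation}
1+R\asymp1+\min\big\{H^2\gamma^{-1/2},\;H^{4/3}+HL^{1/4}\big\}.
\label{all}
\end{equation}
\end{theorem}

Part (a) is proved in three steps. Appendix~\ref{appEq} compares the law of $X$ with the Gibbs distribution up to a point just beyond $a_*$, in a way that remains accurate for exponentially rare events. Appendix~\ref{appTrap} bounds the probability of any later change of well. Appendix~\ref{appSlow} combines the two. Parts (b) and (c) are proved in Appendices~\ref{appFast} and~\ref{appAll}.

Let us look at the two ends of the slow regime. For a weak liking, $H=o(L^{3/4})$, Eq.~\eqref{Rs} gives $u\sim z\sim(4L)^{1/4}$, and
\begin{equation}
R=[2\sqrt2+o(1)]\,H\,[\ln(1/\gamma)]^{1/4}+o(1).
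\label{weak}
\end{equation}
If $H=o(L^{3/4}/\ln L)$, the error in Eq.~\eqref{fine} vanishes and the probability itself is asymptotically exact, $P\sim1/(1+e^{R_s})$, even when it is very small. Equation~\eqref{Rf} would instead predict log-odds growing as $\gamma^{-1/2}$ at fixed $H$, so that taking four times longer would double them. In fact, to double them one has to raise the duration $1/\gamma$ to the sixteenth power. The reason is that a choice made near the critical point is erased by later jumps. Only the choice made near $a_*\sim2\sqrt L$ is kept.

For a strong liking, $L=o(H^{4/3})$, we have $u/z\to0$ and
\begin{equation}
R\sim\frac{27}{4}\left(\frac H2\right)^{4/3}=\frac{27\,|h|^{4/3}}{16\,B^{1/3}\,\Theta}.
\label{strong}
\end{equation}
The speed has dropped out, and the exponent is $4/3$ instead of the Gaussian value $2$. Since $\Gamma\to0$ when $H\to\infty$, this is the large-bias law at \emph{every} fixed speed. The error-function formula thus always underestimates sufficiently rare failures.

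\section{Discussion and conclusions}

In Ref.~\cite{SM}, protection against hate requires $|h|>h_c$, where $h_c$ grows as $|A_{max}|^{3/2}$ with the depth of the transition. For an unlimited ramp no bias meets this condition. Theorem~\ref{main} shows that a finite bias $H_p$ is nevertheless enough to bring the risk of hate down to any level $p<1/2$. Since $R$ is monotone in $H$, the three laws above can be inverted:
\begin{equation}
H_p\sim\begin{cases}
(\gamma/\pi)^{1/4}\,\Phi^{-1}(1-p), & \gamma\to\infty,\ p\text{ fixed},\\[2pt]
2^{-3/2}\ln(1/p-1)\,[\ln(1/\gamma)]^{-1/4}, & \gamma\to0,\ p\text{ fixed},\\[2pt]
2\,[(4/27)\ln(1/p)]^{3/4}, & p\to0,\ \gamma\text{ fixed}.
\end{cases}
\end{equation}

The slow regime appears to be the relevant one for love from liking. For any noise level, $\Gamma\le(\tau_0/\tau)(2B^2h^4)^{-1/3}$. The fits of Ref.~\cite{SM} have $B=1$, with $|h|\approx0.68$ for ``Jane Eyre'' and $|h|\approx0.15$ for the diary. They give $\Gamma\lesssim1.4\,\tau_0/\tau$ and $\Gamma\lesssim10\,\tau_0/\tau$, with $\tau$ of the order of weeks and months, respectively. If $\tau_0$ does not exceed a few hours, both stories have $\Gamma\ll1$.

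These predictions involve only the sign of the feeling. A growth exponent extracted from ratings changes when the rating scale is distorted, whereas the frequency of an outcome does not. We stress, however, that our results are theorems about the model, and we add no evidence that the brain obeys it. We have assumed additive white noise and a ramp that does not stop. If it stops while two minima exist, activated jumps continue on the Kramers time scale. In the crossover $\Gamma\asymp1$ we determine $1+R$ only up to constant factors.

To conclude, the square-root growth of feelings holds at long times without the adiabatic and noiseless approximations, and the static threshold against hate can be replaced by odds that are controlled over the whole parameter plane. Equation~\eqref{sde} is the normal form of a biased symmetry-breaking transition, so the same odds apply to its other uses, such as chiral selection \cite{KN} and cell decisions \cite{Nene}.

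\appendix

\section{Before the freeze-out}
\label{appEq}

In Appendices~\ref{appEq}--\ref{appSlow}, $z$ is defined by Eq.~\eqref{Rs} and is large. Note that $H\le z^3/4$ and $3z^2/4\le a_*\le z^2$.

For $a>a_c$ let $J_-=(-\infty,x_0)$ and $J_+=[x_0,\infty)$. On $J_\pm$ put $V=U-U(x_\pm)$, and let $S_\pm=\{x\in J_\pm:V<\Delta_\pm\}$. Fix $\kappa>0$. For positive $a\ge(1+\kappa)a_c$, the functions $y\mapsto U(\sqrt a\,y)/a^2$ form a compact family of quartics with three nondegenerate critical points. Hence, with constants depending only on $\kappa$:
\begin{itemize}
\item[(W1)] $\Delta_\pm\asymp a^2$, $\partial_a\Delta_\pm\asymp a$, $U''(x_\pm)\asymp x_\pm^2\asymp a$, and $V\ge ca(x-x_\pm)^2$ on $J_\pm$.
\item[(W2)] On $S_\pm$ we have $x^2\le Ca$, $|U''|\le Ca$ and $U'^2\le CaV$.
\item[(W3)] At each point of $S_\pm$, either $U'^2\ge caV$, or (close to $x_0$) $U''\le0$ and $U'^2\ge ca^2(x-x_0)^2$.
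\end{itemize}

Let $\rho\propto e^{-U}$ be the Gibbs density, $\av{\cdot}$ the corresponding average, $\|\varphi\|^2=\av{\varphi^2}$ and $m=\av{x^2}$. Since $\partial_a\rho=(x^2-m)\rho/2$, the effect of the ramp is measured by the quantity $I$ in the next lemma.

\begin{lemma}\label{static}
Let $a\le2z^2$. For smooth $g$ with $\|g\|=1$, put $D=\|g'\|$ and $I=\av{(x^2-m)g^2}$. Then
\begin{align}
|I|&\le C\,(z^2+z^{-4}D^2),\label{I1}\\
|I|&\le C\,(z^3e^{\Delta_-/2}D+z^4e^{\Delta_-}D^2),\label{I2}\\
|I|&\le C\,(zD/\mu+D^2/\mu^2)&&\text{if }\mu=(a_c-a)/4\ge1,\label{I3}\\
|I|&\le C\,(1+H/z+z^4D^2)&&\text{if }a\ge\max\{(1+\kappa)a_c,\,z^2/2\}.\label{I4}
\end{align}
The first three constants are absolute, and the last depends only on $\kappa$.
\end{lemma}

\begin{proof}
\emph{First bound.} Integration by parts gives
\[
\av{(xU'-1)\varphi^2}=2\av{x\varphi\varphi'}\le z^2\|x\varphi\|^2+z^{-2}\|\varphi'\|^2 .
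\]
Since $xU'-1\ge2z^2x^2-Cz^4$, it follows that
\begin{equation}
\|x\varphi\|^2\le Cz^2\|\varphi\|^2+z^{-4}\|\varphi'\|^2 .
\label{virial}
\end{equation}
Taking $\varphi=1$ gives $m\le Cz^2$ and $\av{x^4}=am+H\av{x}+1\le Cz^4$. Taking $\varphi=g$ then gives Eq.~\eqref{I1}.

\emph{Second bound.} We use Muckenhoupt's inequality \cite{Muck}. If $\varphi$ vanishes at an endpoint $x_e$ of an interval $J$, then
\[
\int_J\varphi^2e^{-U}\le4\mathcal B\int_J\varphi'^2e^{-U},\qquad
\mathcal B=\sup_{x\in J}\int_{J(x)}e^{U}\int_{J\setminus J(x)}e^{-U},
\]
where $J(x)$ is the segment between $x_e$ and $x$. Suppose that $x_e$ is a minimum of $U$, and that $U(y')-U(y)\le\nu$ for all $y\in J$ and $y'\in J(y)$. We claim that $\mathcal B\le Cz^2e^\nu$. Indeed, for $|y|\ge2z$ the potential increases outwards with slope at least $|y|$; in particular $|x_e|\le2z$. For $|x|\le2z$ the product of the two integrals is thus at most $4z(4z+1)e^\nu$. For $|x|>2z$ the two integrals are at most $2|x|e^{U(x)+\nu}$ and $e^{-U(x)}/|x|$.

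Apply this on both sides of $x_+$, with $\nu=\Delta_-$. For $\tilde g=g-\av g$ it gives $\|\tilde g\|^2\le\|g-g(x_+)\|^2\le Cz^2e^{\Delta_-}D^2$. Now
\[
I=2\av g\av{(x^2-m)\tilde g}+\av{(x^2-m)\tilde g^2}.
\]
The first term is at most $Cz^2\|\tilde g\|$ in absolute value, and the second is bounded using Eq.~\eqref{virial}. This proves Eq.~\eqref{I2}.

\emph{Third bound.} Put $s=x-x_+$. Then $U'=sQ$, where $Q=x^2+x_+x+x_+^2-a\ge\frac34x_+^2-a$. The last expression vanishes at $a_c$. Its derivative in $a$ is at most $-1/4$, because $a\le x_+^2$ implies $\partial_ax_+^2=2x_+^2/(3x_+^2-a)\le1$. Hence $Q\ge\mu$. From $\mu\|sg\|^2\le\av{sU'g^2}=1+2\av{sgg'}$ we obtain
\[
\|sg\|\le\mu^{-1/2}+2D/\mu .
\]
The case $g=1$ gives $|m-x_+^2|\le5z\mu^{-1/2}$. Consider the velocity field that transports the Gibbs density, as in Ref.~\cite{VJ}. Up to a constant factor it is
\[
w(x)=\int_x^\infty(y^2-m)e^{U(x)-U(y)}dy=-\int_{-\infty}^x(y^2-m)e^{U(x)-U(y)}dy .
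\]
Using the form in which the integration runs away from $x_+$, we find
\[
|w|\le\int_{|s|}^\infty\big(r^2+4zr+5z\mu^{-1/2}\big)e^{-\mu(r^2-s^2)/2}dr\le C\,\frac{|s|+z}{\mu}.
\]
Since $(w\rho)'=-(x^2-m)\rho$, we have $|I|=2|\av{wgg'}|\le2\|wg\|D$, which proves Eq.~\eqref{I3}.

\emph{Fourth bound.} Let $\hat g$ be equal to $g(x_\pm)$ on $J_\pm$. Muckenhoupt's inequality on the four intervals where $U$ is monotone, with $\nu=0$, gives $\|g-\hat g\|^2\le Cz^2D^2$. It follows that $\|x(g-\hat g)\|^2\le Cz^4D^2$: inside $[x_-,x_+]$ use $|x|\le2z$, and outside apply Eq.~\eqref{virial} to the continuous function equal to $g-\hat g$ there and to zero inside.

Let $\omega=|x^2-a|$. On $J_\pm$ we have $\omega\le H/|x_\pm|+|x^2-x_\pm^2|$. By (W1) and (W2), the Gibbs average of $(x-x_\pm)^2$ conditioned on $J_\pm$ is at most $C/a$. Both conditional averages of $\omega$ are therefore at most $\Omega=C(1+H/z)\le Cz^2$. Finally,
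\[
|I|\le\av\omega+\av{\omega g^2}\le\Omega+2\Omega\|\hat g\|^2+2\av{\omega(g-\hat g)^2}\le5\Omega+Cz^4D^2. \qedhere
\]
\end{proof}

We now follow the moments of the density of $X$ relative to $\rho$, a method from the theory of simulated annealing \cite{HKS}. Negative moments provide the lower bound that we need for rare events.

\begin{lemma}\label{compare}
Let $k\ge2$ and $t_2=a_2/\gamma$. Suppose that for each $a\le a_2$ and all $g$ as above, $|I|\le c_0+c_1D+c_2D^2$, where $c_i=c_i(a)\ge0$ and $k\gamma c_2\le2$. Put $\sigma_1=\int_{-\infty}^{a_2}(c_0+k\gamma c_1^2)\,da$. Then for every measurable $\varphi$ with $0\le\varphi\le1$, and with Gibbs averages taken at $a_2$,
\begin{equation}
\E\varphi(X_{t_2})\le e^{\sigma_1}\av\varphi^{1-1/k},\qquad
\av\varphi\le e^{\sigma_1}\,[\E\varphi(X_{t_2})]^{1-1/k}.
\label{holder}
\end{equation}
\end{lemma}

\begin{proof}
Start the process from the Gibbs density at a finite time $t_0$, and write its density as $f\rho$. The Fokker--Planck equation becomes
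\[
\partial_tf=\mathcal Lf-\tfrac\gamma2(x^2-m)f,\qquad \mathcal L=\partial_x^2-U'\partial_x,\qquad f(t_0)=1 .
\]
On bounded time intervals, the Feynman--Kac formula and Jensen's inequality give $e^{-C'(1+x^2)}\le f\le C'$ for some $C'$, and interior parabolic estimates bound the derivatives of $f$ by polynomials. Since $\rho$ decays as $e^{-x^4/4}$, the differentiation and integration by parts below are justified.

For $q=k$ or $q=1-k$, put $N_q=\av{f^q}$ and $g=f^{q/2}/\sqrt{N_q}$. Then
\[
\frac{d\ln N_q}{dt}=-\frac{4(q-1)}{q}D^2-\frac{(q-1)\gamma}{2}I
\le-2D^2+\frac{k\gamma}{2}|I|\le k\gamma\,(c_0+k\gamma c_1^2),
\]
where the last step maximizes over $D$. Hence $N_q(t_2)\le e^{k\sigma_1}$. H\"older's inequality gives $\av{f\varphi}\le N_k^{1/k}\av\varphi^{1-1/k}$ and $\av\varphi\le N_{1-k}^{1/k}\av{f\varphi}^{1-1/k}$, which is Eq.~\eqref{holder}. The bounds do not depend on $t_0$. They pass to the limit $t_0\to-\infty$ for continuous $\varphi$, and extend to measurable $\varphi$ by approximation.
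\end{proof}

\section{After the freeze-out}
\label{appTrap}

\begin{lemma}\label{trap}
Fix $\kappa>0$ and let $\max\{(1+\kappa)a_c,z^2/2\}\le a_2\le2z^2$. There are constants $K_0$ and $C$, depending only on $\kappa$, such that the following holds when $z$ is large enough and $\gamma/z^4$ is small enough. Put
\[
K=K_0+z^2\sqrt\gamma,\qquad \sigma_2=CK\ln(2+z^4/K),\qquad \Psi(x)=\min\{1,e^{U(x)-U(x_0)}\}.
\]
Given $X_{t_2}=x\in J_\pm$, the probability that the final sign is $\mp$ is at most
\begin{equation}
e^{\sigma_2}\big[\Psi(x)+e^{L-\Delta_\pm}\big].
\label{escape}
\end{equation}
Moreover, $\av\Psi\le Cz^2e^{-\Delta_+}$. All quantities are evaluated at $a_2$.
\end{lemma}

\begin{proof}
Fix one of the wells and write $S=S_\pm$ and $\Delta=\Delta_\pm$. If $x\notin S$, then $\Psi(x)=1$ and the bound is trivial. A path that never leaves the moving interval $S_+$ is bounded below, and a path that never leaves $S_-$ is negative. By Theorem~\ref{growth} it suffices to bound the probability of ever leaving $S$.

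By taking $K_0$ large and $\gamma/z^4$ small, we make $K/(1+\gamma)$ as large as we wish. For large $z$ we also have $K\le\Delta$ for all $a\ge a_2$. Define
\[
\psi(V)=V-K\ln(1+V/K),\qquad \phi(t,x)=e^{\psi(V)-\psi(\Delta)},
\]
so that $\phi=1$ at both ends of $S$. The derivative $\psi'(V)=V/(K+V)$ is increasing. Also $\partial_aV=\partial_a\Delta+(x_0^2-x^2)/2$, with $\partial_a\Delta>0$. Therefore, on $S$,
\begin{equation}
\frac{(\partial_t+\mathcal L)\phi}{\phi}\le\frac{V}{K+V}\left[U''+\frac\gamma2(x_0^2-x^2)\right]+\frac{K(1-V)}{(K+V)^2}\,U'^2 .
\label{gen}
\end{equation}

Where $V\le K$, the right-hand side is at most $CKa$ by (W2), and $\phi\le e^{K-\psi(\Delta)}$. Where $V\ge K\ge2$, the right-hand side is at most
\[
\frac{V}{K+V}\left[U''+\frac\gamma2(x_0^2-x^2)-\frac{K}{4V}U'^2\right].
\]
In the first alternative of (W3), the bracket is at most $a[C(1+\gamma)-cK]\le0$. In the second, $V\le Ca^2$ shows that it is at most
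\[
\gamma|x_0||x-x_0|-cK(x-x_0)^2\le\beta(t),\qquad\text{where }\beta(t)=C\gamma^2x_0^2/K .
\]
Altogether, $(\partial_t+\mathcal L)\phi\le\beta\phi+CKa\,e^{K-\psi(\Delta)}$ on $S$.

From $H=|x_0|(a-x_0^2)$ and $x_0^2\le a/3$ we get $|x_0|\le3H/(2a)$. Hence $\int_{t_2}^\infty\beta\,dt\le C\gamma z^4/K\le CK$. It\^o's formula for $\phi\exp(-\int_{t_2}^t\beta)$, stopped at the exit from $S$, now bounds the exit probability by
\[
e^{CK}\left[\phi(t_2,x)+\frac{CKe^K}{\gamma}\int_{a_2}^\infty a\,e^{-\psi(\Delta)}da\right].
\]
By (W1) and $\Delta\ge K$ we have $\partial_a\psi(\Delta)\ge ca$, so the integral is at most $Ce^{-\psi(\Delta(a_2))}$. Equation~\eqref{escape} follows from $\psi(V)\le V$, $1/\gamma\le e^L$ and $e^{-\psi(\Delta)}=(1+\Delta/K)^Ke^{-\Delta}$.

For the last claim, $U(x)\ge U(x_0)+|x|$ when $|x|\ge Cz$. Thus $\int\Psi e^{-U}\le Cz\,e^{-U(x_0)}$, while $\int e^{-U}\ge cz^{-1}e^{-U(x_+)}$.
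\end{proof}

\section{Slow transitions}
\label{appSlow}

We prove Theorem~\ref{main}(a). Consider any sequence of parameters with $\Gamma\to0$. By Eq.~\eqref{size}, $z\to\infty$ and $\gamma\le C\Gamma z^4=o(z^4)$. After passing to a subsequence, either $H\le bL^{3/4}$ for some $b$, or $L=o(H^{4/3})$. It is enough to treat these two cases. We will use that $|dR/d\ln P|\le2$ for $P\le1/2$.

\emph{First case: $H\le bL^{3/4}$.} Constants may depend on $b$. Here $L\asymp z^4$, so $\gamma=e^{-L}$ is smaller than any negative power of $z$. For $H>0$, the ratio $\Delta_-/H^{4/3}$ is a continuous function of $a/a_c$ that vanishes at $1$. Hence $a_*\ge(1+2\kappa)a_c$ for some $\kappa=\kappa(b)>0$, and this is trivially true for $H=0$. Choose
\[
k=z^6,\qquad a_{1}=a_*-Mz^{-2}\ln z,\qquad a_{2}=a_*+Mz^{-2}\ln z,\qquad \zeta=(1+H/z)z^{-2}\ln z,
\]
where $M$ is a large constant. Note that $z^{-2}\le\zeta\le C\ln z$. By (W1),
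\begin{equation}
\Delta_-(a_1)\le L-cM\ln z,\qquad \Delta_-(a_2)\ge L+cM\ln z,
\label{window}
\end{equation}
with $c$ independent of $M$.

We apply Lemma~\ref{compare} with a different bound on each of three ranges.
\begin{itemize}
\item For $a\le-z^2$, Eq.~\eqref{I3} contributes at most $Ck\gamma$ to $\sigma_1$.
\item For $-z^2\le a\le a_1$ we have $\gamma e^{\Delta_-}\le z^{-cM}$. Equation~\eqref{I2} has $k\gamma c_2\le Cz^{10-cM}$ and contributes at most $Cz^{14-cM}$.
\item For $a_1\le a\le a_2$, Eq.~\eqref{I4} contributes $O(\zeta)$.
\end{itemize}
For large $M$ the condition $k\gamma c_2\le2$ holds on all three ranges, and $\sigma_1=O(\zeta)$.

At $a_2$, Laplace's method gives
\[
\frac{\av{1_{J_+}}}{\av{1_{J_-}}}=e^{\Lambda}\sqrt{\frac{U''(x_-)}{U''(x_+)}}\,\big[1+O(z^{-2})\big].
\]
Both curvatures $U''(x_\pm)=2a+3H/x_\pm$ are of order $z^2$, so the square root is $e^{O(H/z^3)}$. By Eq.~\eqref{der}, $0\le\Lambda(a_2)-R_s=O(\zeta)$. Since $R_s/k=O(z^{-2})$, Eq.~\eqref{holder} shows that the probability of $X_{t_2}\in J_-$ is
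\begin{equation}
P_2=\frac{e^{O(\zeta)}}{1+e^{R_s}} .
\end{equation}

In Lemma~\ref{trap}, $K$ is now bounded, so $\sigma_2\le C\ln z$ with $C$ independent of $M$. For large $M$, Eq.~\eqref{window} gives $e^{\sigma_2+L-\Delta_-}\le z^{-2}$, and hence $e^{\sigma_2+L-\Delta_+}\le z^{-2}e^{-R_s}$. Equation~\eqref{holder} and $\Delta_+\ge R_s+L$ give $e^{\sigma_2}\E\Psi(X_{t_2})\le e^{-R_s-L/2}$. The Markov property at $t_2$ yields
\[
(1-z^{-2})P_2-e^{-R_s-L/2}\le P\le P_2+e^{-R_s}\big(z^{-2}+e^{-L/2}\big).
\]
Thus $P=e^{O(\zeta)}/(1+e^{R_s})$ and $R=R_s+O(\zeta)$. This is Eq.~\eqref{fine}. By Eq.~\eqref{size}, $\zeta=o(1+R_s)$, so the ratio $(1+R)/(1+R_s)$ tends to one.

\emph{Second case: $L=o(H^{4/3})$.} By Eq.~\eqref{Rs}, $u/z\to0$, $a_c\sim a_*\sim3z^2/4$ and $R_s\sim27z^4/64$. Fix $\delta\in(0,1/2)$ and choose
\[
k=1/\delta,\qquad a_1=(1-\delta)a_c,\qquad a_2=(1+\delta)a_c .
\]
For $a\le a_1$ we use Eq.~\eqref{I3}, which contributes at most $C\gamma/\delta^2=o(z^4)$ to $\sigma_1$. For $a_1\le a\le a_2$ we use Eq.~\eqref{I1}, which contributes at most $C\delta z^4$. On both ranges $k\gamma c_2\le C\gamma/(\delta^3z^4)\to0$. So $\sigma_1=O(\delta z^4)$, and by Eq.~\eqref{der} also $\Lambda(a_2)=R_s+O(\delta z^4)$. The constants in $O(\delta z^4)$, here and below, are independent of $\delta$. Lemma~\ref{trap} applies with $\kappa=\delta$, and $K=o(z^4)$ gives $\sigma_2=o(z^4)$.

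At $a_2$, both $\av{1_{J_-}}$ and $\av\Psi$ are at most $e^{-\Lambda+o(z^4)}$. Equations~\eqref{holder} and~\eqref{escape} give
\[
P\le\E 1_{J_-}(X_{t_2})+e^{\sigma_2}\big[\E\Psi(X_{t_2})+e^{L-\Delta_+}\big]\le e^{-R_s+O(\delta z^4)} .
\]
For the lower bound let $G=[x_--1/z,\,x_-+1/z]$. On $G$ the function $V$ is bounded, so $\av{1_G}=e^{-\Lambda+o(z^4)}$. By Eq.~\eqref{escape}, a path starting in $G$ ends in love with probability at most $Ce^{\sigma_2+L-\Delta_-}$. This tends to zero, since $\Delta_-\asymp z^4$ at fixed $\delta$. Hence
\[
P\ge\tfrac12\big(e^{-\sigma_1}\av{1_G}\big)^{1/(1-\delta)}\ge e^{-R_s-O(\delta z^4)} .
\]
Thus $\limsup|R/R_s-1|\le C\delta$. Since $\delta$ is arbitrary, the proof is complete.

\section{Fast transitions}
\label{appFast}

We prove Theorem~\ref{main}(b). In the variables $s=\sqrt\gamma\,t$ and $Y=\gamma^{1/4}X$, Eq.~\eqref{sde} reads $dY=(sY-Y^3/\gamma+\eta)\,ds+\sqrt2\,dW$. Without the cubic term it has the pathwise solutions
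\begin{align*}
y^-_s&=e^{s^2/2}\int_{-\infty}^se^{-r^2/2}(\eta\,dr+\sqrt2\,dW_r),&&s\le0,\\
y^+_s&=-e^{s^2/2}\int_s^{\infty}e^{-r^2/2}(\eta\,dr+\sqrt2\,dW_r),&&s\ge0 .
\end{align*}
Their mismatch $Z=y^-_0-y^+_0$ is Gaussian with mean $\sqrt{2\pi}\,\eta$ and variance $2\sqrt\pi$. It is negative with probability $\Phi(-\pi^{1/4}\eta)$.

Let $n(s)=e^{s^2/2}\int_{|s|}^\infty e^{-r^2/2}dr\le\sqrt{\pi/2}$, and let $M$ be the supremum of $|y^\pm_s|$ over both half-lines. The means of $y^\pm_s$ have absolute value $\eta\,n(s)\le2\eta$. The centered parts contain no parameters, and they tend to zero as $|s|\to\infty$ by the law of the iterated logarithm. The supremum of an almost surely bounded centered Gaussian process has a Gaussian tail (the Borell--TIS inequality \cite{Adler}). Hence $M>2\eta+r$ with probability at most $Ce^{-cr^2}$, for all $r\ge0$.

Put $d(s)=9M^3n(s)/\gamma$. We claim that if $12M^2\le\gamma$ and $|Z|>2d(0)$, then the final sign is the sign of $Z$. The first condition ensures $d\le M$. The difference $G=Y-y^\pm$ satisfies $\dot G=sG-Y^3/\gamma$, and $|Y^3|\le8M^3$ whenever $|G|\le d$.

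For $s<0$ we have $\dot d=sd+9M^3/\gamma$, so $G$ cannot leave the interval $[-d,d]$. Start with $G=0$ at $s_0$ and let $s_0\to-\infty$. This gives $|Y_0-y_0^-|\le d(0)$. Consequently $Y_0-y_0^+$ has the sign of $Z$ and exceeds $d(0)$ in absolute value. For $s>0$ we have $\dot d=sd-9M^3/\gamma$, so $G$ cannot enter $[-d,d]$. Thus $Y\ge-M$ forever if $Z>0$, and $Y\le M$ forever if $Z<0$. Theorem~\ref{growth} proves the claim.

For $\Gamma\ge1$ we have $(1+\eta)^2/\gamma\le2(\gamma^{-1}+H^2\gamma^{-3/2})\le4/\Gamma$. For large $\Gamma$, the inequality $M\le(1+\eta)\ln\Gamma$ fails with probability at most $P_{\rm bad}=C\exp[-c(1+\eta)^2\ln^2\Gamma]$. When it holds, $12M^2\le\gamma$ and $2d(0)\le\theta$, where $\theta=C(1+\eta)\Gamma^{-1}\ln^3\Gamma$. Therefore
\[
\Phi(-\pi^{1/4}\eta-\theta)-P_{\rm bad}\le P\le\Phi(-\pi^{1/4}\eta+\theta)+P_{\rm bad}.
\]
Since $|(\ln\Phi)'(y)|\le1+|y|$ and $\Phi(-|y|)\ge ce^{-y^2}$, we obtain
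\[
\ln P=\ln\Phi(-\pi^{1/4}\eta)+O\big[(1+\eta)^2\,\Gamma^{-1}\ln^3\Gamma\big].
\]
The same error bound holds for $R-R_f$, and $1+R_f\asymp(1+\eta)^2$. This proves part (b).

\section{All transitions}
\label{appAll}

We prove Theorem~\ref{main}(c). By parts (a) and (b), there is an absolute $\Gamma_1\ge1$ such that $1+R\asymp1+R_s$ for $\Gamma\le1/\Gamma_1$, and $1+R\asymp1+\eta^2$ for $\Gamma\ge\Gamma_1$. Recall that $\eta^2=H^2\gamma^{-1/2}$, and that $R_s\asymp H^{4/3}+HL^{1/4}$ by Eq.~\eqref{size}.

If $\Gamma\ge\Gamma_1$, then $\gamma\ge H^{4/3}$ and so $\eta^2\le H^{4/3}$. The minimum in Eq.~\eqref{all} is $\eta^2$, as required.

If $\Gamma\le1/\Gamma_1$, we need $R_s\le C(1+\eta^2)$. From $L\le1/\gamma$ we get $HL^{1/4}\le\eta$. Moreover, either $H\le1$, or $\gamma\le2H^{4/3}$ and then $H^{4/3}\le\sqrt2\,\eta^2$.

In the remaining range, $\gamma\asymp1+H^{4/3}$ and $L\le\ln\Gamma_1$, so the right-hand side of Eq.~\eqref{all} is of order $1+H^{4/3}$. We use the monotonicity of $R$ in $H$ at fixed $\gamma$. Increasing the bias to $C(1+H)$ brings us into the slow range, which gives $1+R\le C(1+H^{4/3})$. If $H$ exceeds a large absolute constant, decreasing the bias to $cH$ brings us into the fast range, which gives $1+R\ge c(1+H^2\gamma^{-1/2})\ge c(1+H^{4/3})$. For bounded $H$ the lower bound follows from $R\ge0$.

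\end{document}
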